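# Sharp Conditions for the Global Stabilization of Lumped and Age-Structured Chemostats

Claude

*Autonomous unpublished manuscript*

**Abstract:** Karafyllis, Loko, Krstić and Chaillet globally stabilized two finite-dimensional chemostat models with mortality and left the underlying age-structured PDE open. We stabilize this PDE for arbitrary bounded mortality, birth and consumption kernels. The feedback laws form a family that contains theirs, and they use only the substrate concentration and the total uptake rate. They are globally stabilizing if and only if the specific growth rate stays at or above an explicit threshold between the set point and the inlet concentration. Convergence is exponential, at a rate independent of the initial state. For unimodal kinetics, such as Haldane kinetics, no non-negative input succeeds from all initial states when the condition fails. For the lumped model with arbitrary kinetics, the condition is necessary and sufficient for the existence of a continuous global stabilizer.

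## 1. Introduction

**Motivation.** A chemostat is controlled through its dilution rate, which cannot be negative [12]. The operator can therefore add substrate, but only the microorganisms can deplete it, and they may die before doing so. Age structure adds a second difficulty: consumption and reproduction can occur at different ages, which may cause sustained oscillations [13]. We ask when a prescribed equilibrium can nevertheless be stabilized globally.

**Literature on chemostat control.** Dilution proportional to the uptake rate was proposed by Mailleret and Bernard [11]. For lumped models with mortality, an extra term acting only below the substrate set point appears in [6]. A delay model is stabilized in [5], and age-structured models without a substrate equation are stabilized in [7]. In [1], uptake-proportional dilution is shown to give convergence in a trait-structured model without mortality.

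The closest work is that of Karafyllis, Loko, Krstić and Chaillet [8]. They stabilize the lumped model when growth strictly exceeds mortality above the set point, and they prove a partial converse. They also stabilize, under a further sufficient condition, a three-state model to which the age-structured PDE reduces for special kernels. Karafyllis, Theodosis and Krstić have since proved well-posedness of the PDE [9]. They have also proved its global stability under constant dilution, for increasing kinetics and under structural and quantitative conditions on the kernels [10]. Feedback stabilization of the general PDE is left for future work in both [8] and [10].

**Contribution.**

1. We globally stabilize the PDE with no structural relation between the kernels and no monotonicity of the kinetics (Theorem 2, the main result).
2. Our condition is necessary for the feedback family considered. For unimodal kinetics it is necessary for every control strategy (Theorem 3).
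3. For the lumped model we characterize continuous global stabilizability for all kinetics, including the equality case left open in [8] (Theorem 1).
4. For the three-state model we replace the sufficient condition of [8] by the exact condition for its feedback (Theorem 4).

The form of the feedback comes from [11, 6, 8]. We also borrow the coordinate $X/(S_{\rm in}-S)$ from [6, 8], and we rescale the population by the accumulated dilution, as is done in [1]. Unlike [8], we do not construct a control Lyapunov function. We count cumulative births to show that the substrate cannot stall away from its set point, and then apply classical renewal theory [3].

**Organization.** Sections 2 and 3 state the results for the lumped and age-structured models. Section 4 gives examples, Section 5 contains the proofs, and Section 6 concludes. Three auxiliary claims are proved in the Appendix.

*Notation.* We write $\mathbb R_+=[0,\infty)$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R_+)$. We set $\langle h,f\rangle=\int_0^\infty hf$, $(h*f)(t)=\int_0^th(t-s)f(s)ds$ and $\hat h(s)=\int_0^\infty e^{-sa}h(a)da$. Throughout, $\mu$ is Lipschitz on $[0,S_{\rm in}]$, with $\mu(0)=0$ and $\mu>0$ elsewhere. For a set point $S^*\in(0,S_{\rm in})$ we put
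$$\mu^*=\mu(S^*),\qquad Z=S_{\rm in}-S,\qquad Z^*=S_{\rm in}-S^*.$$
An *input* is a locally integrable function $D:\mathbb R_+\to\mathbb R_+$.

## 2. The Lumped Chemostat Model

On the state space $(0,\infty)\times(0,S_{\rm in})$, the biomass $X$ and the substrate $S$ obey
$$\dot X=(p_0\mu(S)-b-D)X,\qquad \dot S=D(S_{\rm in}-S)-\mu(S)X,\tag{1}$$
where $p_0>0$ and $b\ge0$. We fix an equilibrium with dilution rate $D^*>0$:
$$p_0\mu^*=b+D^*,\qquad \mu^*X^*=D^*Z^*.\tag{2}$$

For every model in this paper the feedback is
$$D=\frac{\mu(S)X}{S_{\rm in}-S^*}+u(S).\tag{3}$$
Our two assumptions involve a threshold $\mu_c\in[0,\mu^*)$ that depends on the model. For (1) it is $\mu_c=b/p_0$.

**(H)** $\mu(S)\ge\mu_c$ for all $S\in[S^*,S_{\rm in}]$.

**(U)** The function $u:[0,S_{\rm in}]\to\mathbb R_+$ is Lipschitz, vanishes on $[S^*,S_{\rm in}]$, and is positive at every $S\in(0,S^*)$ with $\mu(S)\le\mu_c$.

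Assumption (U) is only a design rule. For any $\delta>0$ it is met by $u(S)=\delta\max(S^*-S,0)$. It is also met by the term used in [8],
$$u(S)=\delta\,|\mu(S)/\mu^*-1|^{1+\alpha}\,\mathbf 1_{\{S\le S^*\}},\qquad \alpha\in[0,1),\tag{4}$$
and by $u\equiv0$ when $\mu_c=0$.

**Theorem 1.** *For system (1), the following are equivalent.*

*(i) Assumption (H) holds, that is, $p_0\mu(S)\ge b$ on $[S^*,S_{\rm in}]$.*

*(ii) For every $u$ satisfying (U), the feedback (3) makes $(X^*,S^*)$ globally asymptotically stable and locally exponentially stable.*

*(iii) There is a continuous feedback $D(X,S)\ge0$ under which every maximal solution is defined on $\mathbb R_+$ and tends to $(X^*,S^*)$.*

The proof is in Section 5.1. In [8], sufficiency requires strict inequality in (i), and exponential stability requires $\alpha>0$. The converse there assumes that $p_0\mu(S_{\rm in})<b$ and that $\mu$ is non-increasing near $S_{\rm in}$. By Theorem 1, a violation of (i) on any interval, however short, rules out all continuous stabilizers.

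## 3. The General Age-Structured Chemostat Model

The age density $f(t,a)$ and the substrate now satisfy
$$
\begin{aligned}
&\partial_tf+\partial_af=-(\beta(a)+D)f,\qquad f(t,0)=\mu(S)\langle k,f(t)\rangle,\\
&\dot S=D(S_{\rm in}-S)-\mu(S)X,\qquad X=\langle q,f(t)\rangle .
\end{aligned}\tag{5}
$$
We assume only that $\beta,k,q$ are non-negative, measurable and bounded, and that neither $k$ nor $q$ vanishes almost everywhere. Put
$$\Pi(a)=e^{-\int_0^a\beta},\qquad K=k\Pi,\qquad Q=q\Pi .$$
We fix an equilibrium $(f^*,S^*)$ with $D^*>0$. It is characterized by
$$\mu^*\hat K(D^*)=1,\qquad f^*(a)=B^*\Pi(a)e^{-D^*a},\qquad \mu^*\langle q,f^*\rangle=D^*Z^*.\tag{6}$$

Solutions are understood along characteristics. Let
$$E(t)=e^{\int_0^tD},\qquad F(t)=E(t)f(t),\qquad B(t)=\mu(S(t))\langle k,F(t)\rangle.$$
A solution from $(f_0,S_0)$ is a continuous curve $(f,S)$ in $L^1\times(0,S_{\rm in})$ such that $f\ge0$, the equation for $S$ holds in integral form, and
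$$F(t,a)=\begin{cases}B(t-a)\Pi(a),&a<t,\\ f_0(a-t)\,\Pi(a)/\Pi(a-t),&a\ge t.\end{cases}\tag{7}$$

The capacity of a population to reproduce is measured by Fisher's reproductive value
$$P(f)=\langle\phi,f\rangle,\qquad \phi(a)=\frac1{\Pi(a)}\int_a^\infty K(s)e^{-D^*(s-a)}ds\le\frac{\|k\|_\infty}{D^*}.\tag{8}$$
Our state space is
$$\mathcal X=\{(f,S)\in L^1\times(0,S_{\rm in}):\ f\ge0,\ P(f)>0\}.$$
It contains all positive densities. It cannot be enlarged to other non-negative densities, because no birth ever occurs when $P(f_0)=0$ (see Section 5). It is the increasing union of the sets
$$\mathcal X_R=\{(f,S)\in\mathcal X:\ \|f\|_1\le R,\ P(f)\ge1/R,\ S\ge1/R\},\qquad R>1/S^*.$$

The threshold in (H) and (U) is now
$$\mu_c=\begin{cases}1/\|K\|_1,&\text{if }K\text{ and }Q\text{ are both integrable},\\ 0,&\text{otherwise.}\end{cases}\tag{9}$$
By (6), $\mu_c<\mu^*$. In the first case, $\mu(S)\|K\|_1$ is the lifetime number of offspring of a cell in an undiluted tank held at concentration $S$. So (H) says that cells at least replace themselves at every concentration above the set point. In the second case (H) holds automatically.

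To describe the convergence rate, consider the probability density $\kappa(a)=\mu^*K(a)e^{-D^*a}$. Let $\sigma^*$ be the supremum of those $\sigma\in(0,D^*)$ for which $s=0$ is the only root of $\hat\kappa(s)=1$ with $\operatorname{Re}s\ge-\sigma$. Claim 3 below shows that $\sigma^*>0$.

Our main result, proved in Section 5.2, is the following.

**Theorem 2.** *Assume (H) and (U). From every $(f_0,S_0)\in\mathcal X$, system (5) with the feedback (3) has a unique solution, defined on $\mathbb R_+$. The dilution rate is non-negative, and it is positive at all times if $f_0>0$ almost everywhere.*

*Moreover, for every $\sigma\in(0,\sigma^*)$ and $R>1/S^*$ there is $M\ge R$ such that every solution starting in $\mathcal X_R$ remains in $\mathcal X_M$ and satisfies*
$$\|f(t)-f^*\|_p+|S(t)-S^*|\le Me^{-\sigma t}\big(\|f_0-f^*\|_p+\|f_0-f^*\|_1+|S_0-S^*|\big)\tag{10}$$
*for all $t\ge0$ and $p\in\{1,\infty\}$. In particular, $(f^*,S^*)$ is globally asymptotically stable in $\mathcal X$ and locally exponentially stable.*

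With $u(S)=\delta\max(S^*-S,0)$, the controller needs only $S_{\rm in}$, $S^*$ and measurements of $S$ and $\mu(S)X$. It uses neither the kernels nor the age profile.

The next result, proved in Section 5.3, shows that the threshold (9) is exact.

**Theorem 3.** *Suppose that $\mu(\bar S)<\mu_c$ for some $\bar S\in(S^*,S_{\rm in}]$. Then there are $S^*<S_1<S_0<\bar S$ and $\varepsilon>0$ with the following property. For any input, a solution of (5) on $\mathbb R_+$ that starts from $(\varepsilon f^*,S_0)$ and keeps $S\le\bar S$ satisfies*
$$S(t)>S_1\ \text{ for all }t\ge0,\qquad \int_0^\infty X(t)\,dt<\infty.$$
*Consequently:*

*(a) If (H) fails, no feedback (3) satisfying (U) is globally stabilizing.*

*(b) If $\mu(S_{\rm in})<\mu_c$, there is a positive initial state that no input drives to the equilibrium.*

Call $\mu$ *unimodal* if it is non-decreasing up to some point of $[0,S_{\rm in}]$ and non-increasing afterwards. Monod and Haldane kinetics are unimodal. For such $\mu$, the minimum over $[S^*,S_{\rm in}]$ is attained at an endpoint, so Theorems 2 and 3 give
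$$\text{system (5) is globally stabilizable}\iff\mu(S_{\rm in})\ge\mu_c .$$
This remains true if discontinuous, time-varying or dynamic controllers are allowed.

Finally, we consider the three-state model of [8]:
$$
\begin{aligned}
\dot X&=q_0\mu(S)Y-(b+D)X,\\
\dot Y&=p_0\mu(S)Y+\gamma X-(b+D)Y,\\
\dot S&=D(S_{\rm in}-S)-\mu(S)X,
\end{aligned}\tag{11}
$$
with $p_0,q_0>0$ and $b,\gamma\ge0$. It corresponds to $Q(a)=q_0e^{-ba}$ and $K(a)=(p_0+\gamma q_0a)e^{-ba}$, so its threshold is
$$\mu_c=\frac{b^2}{p_0b+\gamma q_0}\quad(b>0),\qquad \mu_c=0\quad(b=0).\tag{12}$$
States with $q_0Y<p_0X$ do not come from any age density. We therefore give a separate statement, proved in Section 5.4.

**Theorem 4.** *Let $(X^*,Y^*,S^*)\in(0,\infty)^2\times(0,S_{\rm in})$ be an equilibrium of (11) with $D^*>0$, and let $u$ satisfy (U). The feedback (3) makes this equilibrium globally asymptotically stable if and only if (H) holds. In that case it is also locally exponentially stable. If $\mu(S_{\rm in})<\mu_c$, some initial state cannot be driven to the equilibrium by any input.*

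For comparison, put $\lambda=1-p_0\mu^*/(b+D^*)$, $\nu=\lambda(b+D^*)\ge0$ and $\chi=\mu^*/\mu(S)-1$. Assumption (C) of [8] asks for a constant $\psi>1+\lambda$ such that
$$\Big(b-\frac\nu2\Big)\chi+\frac{\psi\nu^2}{4D^*}\chi^2+\frac{D^*}{4\psi}<D^*\qquad\text{on }[S^*,S_{\rm in}].\tag{13}$$
The last two terms on the left add up to at least $\nu|\chi|/2$. Hence (13) forces $b\chi<D^*$, that is,
$$\mu(S)>\frac{b\mu^*}{b+D^*}=\frac{b(b+D^*)}{p_0(b+D^*)+\gamma q_0}\ge\mu_c .$$
So (C) implies (H). The last inequality is strict whenever $b\gamma>0$.

## 4. Illustrative examples

In the first two examples, $\mu(S)=3.5S/(1+S+S^2)$, $S^*=2$ and $D^*=0.9$, as in [8]. The inlet concentration $S_{\rm in}>2$ is a parameter.

**Example 1.** Take (11) with the values $b=0.1$, $p_0=0.8$, $q_0=1$, $\gamma=0.2$ of [8, Example 2]. Then $\lambda=\nu=0.2$, and (13) requires
$$\chi^2<81\Big(\frac1\psi-\frac1{4\psi^2}\Big)<53.44.$$
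This forces $S_{\rm in}<28.1$. On the other hand, $\mu_c=1/28$. By Theorem 4, the same feedback works for
$$S_{\rm in}\le\tfrac12\big(97+\sqrt{9405}\big)\approx96.99,$$
and no controller works beyond this value.

**Example 2.** Take (5) with $\beta\equiv0.1$, $q\equiv1$ and $k=(e^{-1}-e^{-2})^{-1}\mathbf 1_{[1,2]}$. Cells feed throughout life but reproduce only between ages 1 and 2. This kernel is covered by neither [8] nor [10]. We have $\mu^*\hat K(D^*)=1$ and
$$\mu_c=\frac{e^{-1}-e^{-2}}{10\,(e^{-0.1}-e^{-0.2})}\approx0.270 .$$
Global stabilization is possible exactly when $S_{\rm in}$ does not exceed the larger root of $\mu(S)=\mu_c$, which is about $11.88$.

**Example 3.** This example shows that the obstruction in Theorem 1 is not merely a lack of controllability. In (1), let $y=p_0-b/\mu$. Suppose that $y$ is negative somewhere in $(S^*,S_{\rm in})$, but that $y(S_{\rm in})>0$ and $\int_S^{S_{\rm in}}y>0$ for all $S\in[S^*,S_{\rm in})$. A sufficiently narrow dip of $\mu$ has this effect. By Theorem 1, no continuous global stabilizer exists. Yet every state can be driven to the equilibrium in three stages.

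First, a constant $D>p_0\max\mu$ makes $S$ tend to $S_{\rm in}$. Stop at a state $(X_1,S_1)$ with $S_1>S^*$ so large that $\int_S^{S_1}y\ge0$ for all $S\in[S^*,S_1]$. Next, set $D=0$. Then $X=X_1+\int_S^{S_1}y\ge X_1$, so $S$ reaches $S^*$ in finite time. From then on, (3) keeps $S=S^*$ and gives $\dot X=D^*X(1-X/X^*)$.

## 5. Proofs

We begin with some identities for (5). For bounded $h$, define
$$G_h(t)=\int_0^\infty h(a+t)\frac{\Pi(a+t)}{\Pi(a)}f_0(a)\,da.$$
This function is bounded by $\|h\|_\infty\|f_0\|_1$. It is continuous because translations are continuous in $L^1$. By (7),
$$\langle h,F(t)\rangle=G_h(t)+((h\Pi)*B)(t).\tag{14}$$
Hence, for any input,
$$B=\mu(S)(G_k+K*B),\qquad EX=G_q+Q*B,\qquad \frac{d}{dt}(EZ)=\mu(S)EX.\tag{15}$$
Fubini's theorem gives
$$G_\phi(t)=\int_t^\infty e^{-D^*(s-t)}G_k(s)\,ds,\qquad P(f_0)=\int_0^\infty e^{-D^*s}G_k(s)\,ds.\tag{16}$$
In particular, $P(f_0)=0$ implies $G_k\equiv0$, and then $B\equiv0$ by (15) and Gronwall's lemma. Note also that a solution restarted at time $t_0$ is again a solution, with $E$ replaced by $E(t_0+\cdot)/E(t_0)$.

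The next three claims are proved in the Appendix. The first two concern the closed loop (5), (3) under (U), and do not use (H).

**Claim 1.** *From each state in $\mathcal X$ there is a unique solution, defined on $\mathbb R_+$, and $D$ has the sign properties stated in Theorem 2. The function $S$ is monotone, stays between $S_0$ and $S^*$, and satisfies*
$$E(t)\,|S(t)-S^*|\le|S_0-S^*|.\tag{17}$$
*For all $R$ and $T$ there is $R'$ such that solutions starting in $\mathcal X_R$ stay in $\mathcal X_{R'}$ on $[0,T]$.*

**Claim 2.** *Fix $R$ and $m>0$. Consider any solution starting in $\mathcal X_R$ and any time $t$ such that $\mu(S)\ge m$ on $[0,t]$.*

*(i) If $m\ge\mu_c$, then for every $L$ there is $T=T(R,m,L)$ such that $t\ge T$ implies $E(t)>L$.*

*(ii) If $\rho>0$ and $m\hat K(\rho)>1$, then $E(t)\ge ce^{\rho t}$ for some $c=c(R,m,\rho)>0$.*

The third claim is a form of the classical renewal theorem [3]. Let $r$ be the locally bounded solution of $r=\kappa+\kappa*r$, and let $\bar a=\int_0^\infty a\kappa(a)da$.

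**Claim 3.** *We have $\sigma^*>0$. For each $\sigma\in(0,\sigma^*)$, the function $e^{\sigma t}(r(t)-1/\bar a)$ is bounded.*

### 5.1 Proof of Theorem 1

**(i)⇒(ii).** We apply Theorem 2, whose proof does not use Theorem 1. Take $\beta\equiv b$, $k\equiv p_0$, $q\equiv1$ and $f_0=(X_0/X^*)f^*$. Then (9) gives $\mu_c=b/p_0$, and (15) shows that $(X,S)$ solves (1). Since $|X-X^*|\le\|f-f^*\|_1$ with equality at $t=0$, estimate (10) gives (ii).

**(ii)⇒(iii).** This is immediate.

**(iii)⇒(i).** Suppose that (iii) holds and (i) fails. Put $w=X/Z$ and $y(S)=p_0-b/\mu(S)$. On $\mathcal O=(0,\infty)\times(0,S_{\rm in})$ the closed loop reads $(\dot w,\dot S)=\Phi(w,S)$, where $\Phi$ is continuous and
$$\Phi_1=\mu(S)\,w\,(y(S)-w),\qquad \Phi_2=Z\,(D-\mu(S)w)\ge-S_{\rm in}\mu(S)w.\tag{18}$$
Choose $S^*<S_1<\bar S<S_{\rm in}$ and $c>0$ such that $y\le-c$ on $[S_1,\bar S]$.

We shall construct a non-empty, relatively closed set $\mathcal C\subset\mathcal O\cap\{S\ge S_1\}$ such that
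$$\text{for each }x\in\mathcal C,\quad x+\tau\Phi(x)\in\mathcal C\ \text{ for all small }\tau>0.\tag{19}$$
Nagumo's theorem (see [2]) states that if a continuous vector field lies in the contingent cone of a relatively closed set at each of its points, then from each such point some maximal solution stays in the set. Property (19) implies this hypothesis. A solution staying in $\mathcal C$ contradicts (iii), because $S_1>S^*$.

We need three observations.

*Signs.* Let $J=\{S\in(\bar S,S_{\rm in}):y(S)>0\}$. For $S\in J$ we have $\Phi_2(y(S),S)\ne0$, since otherwise there would be a second equilibrium. So $J$ is the disjoint union of two open sets $J_+$ and $J_-$, according to the sign of this number. At a point of $\mathcal O$ with $w=y(S)$ and $S\ge S_1$, we have $S\in J$ and $\Phi_1=0$.

*Ranges.* Let $I(s,S)$ be the image under $y$ of the closed interval with endpoints $s$ and $S$. It is a compact interval whose endpoints depend continuously on $S$. Write $(w',S')=(w,S)+\tau\Phi(w,S)$. Then
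$$w\in I(s,S),\ w\ne y(S)\ \Longrightarrow\ S\ne s\ \text{ and }\ w'\in I(s,S')\text{ for small }\tau>0.\tag{20}$$
Indeed, $w=y(s')$ for some $s'\neq S$ between $s$ and $S$. For small $\tau$, the point $s'$ still lies between $s$ and $S'$. By (18), $w'$ lies between $y(s')$ and $y(S')$, so $w'\in I(s,S')$.

*A barrier.* For $0<\eta<c(\bar S-S_1)/S_{\rm in}$, let
$$\mathcal B=\{(w,S)\in\mathcal O:\ w\le\eta,\ S_{\rm in}w\le c(S-S_1)\}.$$
At a point of $\mathcal B$ where the second constraint is an equality, we have $S_1<S<\bar S$. There (18) gives
$$c\,\Phi_2-S_{\rm in}\Phi_1\ge S_{\rm in}\mu(S)w^2>0.$$
So the second constraint is preserved for small $\tau$ at every point of $\mathcal B$.

We now distinguish three cases.

*Case 1: $J=\emptyset$.* Take $\mathcal C=\mathcal B$. On this set $y\le0$, so $\Phi_1<0$, and (19) holds.

*Case 2: $J=J_+\ne\emptyset$.* Fix $s\in J$ and take
$$\mathcal C=\{(w,S)\in\mathcal O:\ S\ge s,\ w\in I(s,S)\}.$$
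If $w\neq y(S)$, then (19) follows from (20). If $w=y(S)$, then $w'=w$ and $S'>S$, so $w'\in I(s,S')$.

*Case 3: $J_-\ne\emptyset$.* Decrease $\eta$ so that $y\ge\eta$ somewhere in $J_-$. Let $s_2$ be the least point of $J_-$ with $y\ge\eta$. It exists because these points form the closed subset of $[\bar S,S_{\rm in})$ defined by $y(S)\ge\eta$ and $\Phi_2(y(S),S)\le0$. Since $J_-$ is open, $y(s_2)=\eta$ and $y<\eta$ immediately to the left of $s_2$.

If $y<\eta$ on all of $[\bar S,s_2)$, take
$$\mathcal C=\{(w,S)\in\mathcal B:\ S\le s_2,\ w\in I(s_2,S)\}.$$
Otherwise, let $s_1$ be the largest point of $(\bar S,s_2)$ with $y\ge\eta$. Then $y(s_1)=\eta$ and $s_1\in J_+$, and we take
$$\mathcal C=\{(w,S)\in\mathcal O:\ s_1\le S\le s_2,\ w\in I(s_1,S)\cap I(s_2,S)\}.$$
Both sets contain $(\eta,s_2)$. In both, $y\le\eta$ on the permitted range of $S$, so $w\le\eta$ follows from $w\in I(s_2,S)$.

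At points with $w\ne y(S)$, property (19) follows from (20) and the barrier. At points with $w=y(S)$, we have $w'=w\in(0,\eta]$. Moreover, $S'$ stays in the permitted range because $s_1\in J_+$ and $s_2\in J_-$. It remains to check each constraint $w\in I(s_i,S)$:

- If $S$ moves away from $s_i$, then $I(s_i,S')\supset I(s_i,S)$.
- If $S$ moves towards $s_i$, then one of $S,s_i$ lies in $J_+$ and the other in $J_-$. So $y$ vanishes strictly between them, and $I(s_i,S')\supset[0,\eta]$ for small $\tau$.

Thus (19) holds in all cases. ∎

### 5.2 Proof of Theorem 2

Claim 1 gives existence, uniqueness and the sign of $D$. Fix $R$ and $\sigma$. Below, $C$ and $c$ denote positive constants that may change from line to line. They are the same for all solutions starting in $\mathcal X_R$. Put
$$\Delta=\|f_0-f^*\|_1+|S_0-S^*|,$$
and note that $\Delta\le C$.

**Step 1: $S$ tends to $S^*$, uniformly over $\mathcal X_R$.** The function $S$ takes values in $[1/R,S_{\rm in}]$. Each point of this interval has a relative neighborhood on which $u>0$, or one on which $\mu\ge\mu_c$. This follows from (H) for points above $S^*$, from $\mu^*>\mu_c$ at $S^*$, and from (U) and continuity below $S^*$. By compactness, $[1/R,S_{\rm in}]$ is a union of closed intervals $I_1,\dots,I_n$, on each of which $\min u>0$ or $\min\mu\ge\mu_c$.

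Fix $L>1$. For every $R'$ there is $\tau(R')>0$ with the following property. If a solution is in $\mathcal X_{R'}$ at time $t$, and $S$ stays in a single $I_j$ during $[t,t+\tau(R')]$, then
$$E(t+\tau(R'))>L\,E(t)\ge L.\tag{21}$$
For intervals of the first kind this follows from $D\ge\min_{I_j}u$. For the second kind it is Claim 2(i) with $m=\min_{I_j}\mu>0$.

Define $t_0=0$ and $t_{i+1}=t_i+\tau(R_i)$. Here $R_i$ is chosen by Claim 1 so that all solutions from $\mathcal X_R$ lie in $\mathcal X_{R_i}$ at time $t_i$. These times do not depend on the solution.

Two of the $n+1$ values $S(t_0),\dots,S(t_n)$ belong to the same $I_j$. Since $S$ is monotone, it stays in $I_j$ throughout some $[t_i,t_{i+1}]$ with $i<n$. So $E(t_n)>L$ by (21). By (17), $|S(t)-S^*|\le S_{\rm in}/L$ for all $t\ge t_n$. As $L$ is arbitrary, the step is proved.

**Step 2: the convergence of $S$ is exponential.** Choose $\rho$ with
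$$\max(\sigma,D^*-\sigma)<\rho<D^*.\tag{22}$$
By (6), $\mu^*\hat K(\rho)>1$, so there is $m\in(0,\mu^*)$ with $m\hat K(\rho)>1$. By Step 1, $\mu(S(t))\ge m$ after a time $T$ common to all solutions. By Claim 1, the states at time $T$ lie in a common $\mathcal X_{R'}$. We apply Claim 2(ii) from time $T$ and use $E\ge1$ before it. Together with (17), this gives
$$E(t)\ge ce^{\rho t},\qquad |S(t)-S^*|\le C\Delta e^{-\rho t}\qquad(t\ge0).\tag{23}$$

**Step 3: the age profile converges up to a scalar factor.** Put
$$g(t)=e^{-D^*t}F(t),\qquad x(t)=e^{-D^*t}B(t)-B^*.$$
Let $G_k^*$ denote $G_k$ for $f_0=f^*$. The equilibrium solution has $B(t)=B^*e^{D^*t}$. Subtracting its version of the first identity in (15) gives $x=\kappa*x+d$, where
$$d(t)=\mu^*e^{-D^*t}\big(G_k(t)-G_k^*(t)\big)+\big(\mu(S(t))-\mu^*\big)\langle k,g(t)\rangle .$$
Hence $x=d+r*d$. Since $\mu$ is Lipschitz, (23) yields
$$|d(t)|\le C\Delta e^{-\rho t}\big(1+\|g(t)\|_1\big).\tag{24}$$
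By Claim 3, $r$ is bounded. So (7) gives
$$\|g(t)-f^*\|_1\le\Delta+\int_0^te^{-D^*(t-s)}|x(s)|\,ds\le\Delta+C\int_0^t|d(s)|\,ds .$$
By (24) and Gronwall's lemma, $\|g(t)\|_1\le C$. Therefore $|d(t)|\le C\Delta e^{-\rho t}$.

Let $\ell=(\bar aB^*)^{-1}\int_0^\infty d(s)\,ds$, so that $|\ell|\le C\Delta$. Claim 3 and $\rho>\sigma$ give
$$|x(t)-\ell B^*|\le|d(t)|+C\int_0^te^{-\sigma(t-s)}|d(s)|\,ds+\frac1{\bar a}\int_t^\infty|d(s)|\,ds\le C\Delta e^{-\sigma t}.$$
Inserting this in (7), we obtain
$$|g(t,a)-(1+\ell)f^*(a)|\le\begin{cases}C\Delta e^{-\sigma t}e^{-(D^*-\sigma)a},&a<t,\\ e^{-D^*t}\,|f_0(a-t)-(1+\ell)f^*(a-t)|,&a\ge t.\end{cases}$$
Thus, for $p\in\{1,\infty\}$,
$$\|g(t)-(1+\ell)f^*\|_p\le Ce^{-\sigma t}\big(\Delta+\|f_0-f^*\|_p\big).\tag{25}$$

**Step 4: the dilution cancels the factor $1+\ell$.** Put $v=e^{-D^*t}E$ and $z=vZ$, so that $f=g/v$. By (15),
$$\dot z=-D^*z+\mu(S)\langle q,g\rangle .$$
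By (6), (23) and (25), the last term differs from $(1+\ell)D^*Z^*$ by at most $C\Delta e^{-\sigma t}$. Also $|z(0)-(1+\ell)Z^*|\le C\Delta$. Since $\sigma<D^*$, variation of constants gives
$$|z(t)-(1+\ell)Z^*|\le C\Delta e^{-\sigma t}.$$
Now $vZ^*=z+v(S-S^*)$, and $v|S-S^*|\le\Delta e^{-D^*t}$ by (17). Hence
$$|v(t)-(1+\ell)|\le C\Delta e^{-\sigma t}.\tag{26}$$

We next bound $v$ from below. By (23), $v(t)\ge ce^{-(D^*-\rho)t}$. Combining this with (26), for all $t\ge T_1\ge0$ we have
$$v(t)\ge v(T_1)-Ce^{-\sigma T_1}\ge ce^{-(D^*-\rho)T_1}-Ce^{-\sigma T_1}.$$
By (22), $D^*-\rho<\sigma$. So the right side is positive for some $T_1$ that does not depend on the solution. On $[0,T_1]$ we have $v\ge e^{-D^*T_1}$. Thus $v\ge c$ on $\mathbb R_+$.

Finally,
$$f-f^*=\frac{\big(g-(1+\ell)f^*\big)+(1+\ell-v)f^*}{v},$$
so (10) follows from (23), (25) and (26).

Estimate (10) with $p=1$ bounds $\|f(t)\|_1$. It also gives $P(f(t))\ge P(f^*)/2>0$ after a time common to all solutions. Claim 1 covers the earlier times. After enlarging $M$, the solutions therefore remain in $\mathcal X_M$. ∎

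### 5.3 Proof of Theorem 3

The hypothesis forces $\mu_c>0$. So $Q$ is integrable and $\|K\|_1=1/\mu_c$. Choose $m<\mu_c$ and $S_1\in(S^*,\bar S)$ with $\mu\le m$ on $[S_1,\bar S]$, and fix $S_0\in(S_1,\bar S)$. For $f_0=\varepsilon f^*$ and $h\in\{k,q\}$,
$$\|G_h\|_1=\varepsilon B^*\int_0^\infty e^{-D^*a}\int_a^\infty h(s)\Pi(s)\,ds\,da\le C_1\varepsilon,\tag{27}$$
where $C_1$ does not depend on $\varepsilon$.

Suppose that $S\in[S_1,\bar S]$ on $[0,t]$, and let $N(t)=\int_0^tB$. The first identity in (15) gives
$$N(t)\le mC_1\varepsilon+\frac m{\mu_c}N(t).$$
Since $m<\mu_c$, the second identity then gives
$$\int_0^tEX\le C_1\varepsilon+\|Q\|_1N(t)\le C_2\varepsilon,$$
where $C_2$ is independent of $t$, $\varepsilon$ and the input. By the third identity and $E\ge1$,
$$Z(t)\le E(t)Z(t)\le Z(0)+mC_2\varepsilon .$$
Choose $\varepsilon$ with $mC_2\varepsilon<S_0-S_1$. Then a solution that keeps $S\le\bar S$ has no first time at which $S=S_1$. So the estimates hold for all $t$, and $\int_0^\infty X\le C_2\varepsilon$.

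Under (3), Claim 1 gives $S(t)\le S_0<\bar S$, which proves (a). If $\bar S=S_{\rm in}$, the restriction $S\le\bar S$ holds for every input, which proves (b). ∎

### 5.4 Proof of Theorem 4

Put $\tilde X=EX$ and $\tilde Y=EY$. Then
$$\dot{\tilde X}=q_0\mu(S)\tilde Y-b\tilde X,\qquad \dot{\tilde Y}=\gamma\tilde X+(p_0\mu(S)-b)\tilde Y.\tag{28}$$
Under (3), the functions $E$ and $S$ obey equations (30) of the Appendix. As shown there, $S$ is monotone, stays between $S_0$ and $S^*$, and satisfies (17). The equations for $\tilde X,\tilde Y,E$ are linear with bounded coefficients and preserve positivity. So solutions exist on $\mathbb R_+$.

**Convergence of $S$.** Assume (H), and suppose that the limit $S_\infty$ of $S$ differs from $S^*$. By (17), $E$ is bounded, so $D$ is integrable. Since $\inf_t\mu(S(t))>0$, (3) shows that $\tilde X$ is integrable and $u(S_\infty)=0$. By (H) and (U), $\mu(S(t))\ge\mu_c$ for large $t$.

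If $b=0$, then $\tilde X$ is positive and increasing, a contradiction. If $b>0$, then for large $t$
$$\frac d{dt}(\gamma\tilde X+b\tilde Y)=(p_0b+\gamma q_0)(\mu(S)-\mu_c)\tilde Y\ge0 .$$
So $\gamma\tilde X+b\tilde Y$ is not integrable. However, (28) gives
$$q_0\int_0^t\mu(S)\tilde Y\le\tilde X(t)+b\int_0^t\tilde X .$$
Since $\liminf_{t\to\infty}\tilde X(t)=0$, the function $\tilde Y$ is integrable too. This contradiction proves $S\to S^*$.

**Convergence of $X$ and $Y$.** The ratios $\xi=Y/X$ and $\zeta=Z/X$ satisfy
$$\dot\xi=\gamma+\mu(S)\xi(p_0-q_0\xi),\qquad \dot\zeta=\mu(S)-(q_0\mu(S)\xi-b)\zeta .\tag{29}$$
The expression for $\dot\xi/\xi$ is strictly decreasing in $\xi$ and vanishes at $(\xi^*,S^*)$, where $\xi^*=Y^*/X^*$. Fix a small $\varepsilon>0$. For large $t$, the derivative of $\ln\xi$ is then uniformly positive when $\xi\le\xi^*-\varepsilon$, and uniformly negative when $\xi\ge\xi^*+\varepsilon$. Thus $\xi\to\xi^*$.

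Since $q_0\mu^*\xi^*-b=D^*>0$, the second equation gives $\zeta\to\zeta^*:=\mu^*/D^*=Z^*/X^*$. This proves global attractivity.

**Stability.** Let $s=S-S^*$ and $\omega=(\xi-\xi^*,\zeta-\zeta^*)^\top$. Near the equilibrium, (30) and (29) give
$$s\dot s\le-\tfrac12D^*s^2,\qquad \dot\omega=A\omega+O(|\omega|^2+|s|).$$
The matrix $A$ is triangular, with diagonal entries $\mu^*(p_0-2q_0\xi^*)$ and $-D^*$. Both are negative, because $q_0\xi^*\ge p_0$. Let $W$ be the positive definite solution of $A^\top W+WA=-\mathrm{Id}$. For large $\Lambda$, the derivative of $\omega^\top W\omega+\Lambda s^2$ is at most $-\frac12(|\omega|^2+s^2)$ near the origin. This gives local exponential stability.

**Necessity.** If (H) fails, then $b>0$. Variation of constants in (28) gives (15) with
$$B=\mu(S)\tilde Y,\qquad G_q(t)=X_0e^{-bt},\qquad G_k(t)=(Y_0+\gamma X_0t)e^{-bt}.$$
For $(X_0,Y_0)=\varepsilon(X^*,Y^*)$, both $\|G_q\|_1$ and $\|G_k\|_1$ are $O(\varepsilon)$, as in (27). The rest of Section 5.3 applies unchanged and proves both negative statements. ∎

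## 6. Conclusions

Uptake-proportional dilution, with an arbitrarily small correction below the set point, globally stabilizes the general age-structured chemostat exactly when (H) holds. For unimodal kinetics no controller does better. For the lumped model no continuous static feedback does better, whatever the kinetics.

One case is not settled for the age-structured models: kinetics that fall below $\mu_c$ inside $(S^*,S_{\rm in})$ and recover by $S_{\rm in}$. There we exclude the family (3), but not every continuous state feedback. We also do not treat a prescribed upper bound on the dilution rate.

## 7. Appendix

### 7.1 Proof of Claim 1

Put $\tilde X=\langle q,F\rangle$ and $\tilde Y=\langle k,F\rangle$. By (7) and (14), the closed loop is equivalent to
$$\tilde Y=G_k+K*(\mu(S)\tilde Y),\qquad \tilde X=G_q+Q*(\mu(S)\tilde Y),$$
together with
$$\dot E=\frac{\mu(S)\tilde X}{Z^*}+u(S)E,\qquad \dot S=\frac{\mu(S)\tilde X}{EZ^*}(S^*-S)+u(S)Z,\tag{30}$$
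where $E(0)=1$ and $S(0)=S_0$.

In integral form this is a Volterra system for $(\tilde Y,\tilde X,E,S)$. Its forcing is continuous, its kernels are bounded, and its nonlinearity is locally Lipschitz on $\mathbb R^2\times(0,\infty)\times(0,S_{\rm in})$. The contraction principle gives a unique maximal continuous solution, which can be continued as long as it stays in a compact subset of this domain. The Neumann series of the equation for $\tilde Y$ shows that $\tilde Y\ge0$. Hence $\tilde X\ge0$, $D\ge0$ and $E\ge1$.

Regard $\tilde X/E$ as a given function of time. The equation for $S$ in (30) is then Lipschitz in $S$ and has the constant solution $S^*$. So $S-S^*$ keeps its sign, and $(S-S^*)\dot S\le0$ by (U). Moreover,
$$\frac d{dt}\big(E\,(S-S^*)\big)=E\,u(S)Z^*.$$
The right side vanishes if $S\ge S^*$ and is non-negative otherwise. This proves (17).

By (7),
$$\|F(t)\|_1\le\|f_0\|_1+\|k\|_\infty(\max\mu)\int_0^t\|F(s)\|_1ds .$$
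Gronwall's lemma bounds $\|F\|_1$, and hence $\tilde X$ and $\tilde Y$, on bounded time intervals. Then (30) bounds $E$. These bounds are uniform over $\mathcal X_R$. In particular, solutions are global.

It remains to bound $P$ from below. Let $m=\min_{[1/R,S_{\rm in}]}\mu\in(0,\mu^*]$, so that $B\ge mG_k$. The function $\phi\Pi$ is continuous and equals $1/\mu^*$ at zero. So it is at least $1/(2\mu^*)$ on some interval $[0,\tau]$ with $\tau>0$. For $t\le\tau$, (14) and (16) give
$$P(F(t))\ge\int_t^\infty e^{-D^*s}G_k(s)\,ds+\frac m{2\mu^*}\int_0^tG_k(s)\,ds\ge\frac m{2\mu^*}P(f_0).$$
Restarting at multiples of $\tau$ gives
$$P(F(t))\ge\Big(\frac m{2\mu^*}\Big)^{1+t/\tau}P(f_0).$$
Since $f=F/E$, the existence of $R'$ follows.

Finally, let $f_0>0$ almost everywhere, so that $\tilde Y(0)>0$. If $\tilde Y$ had a first zero $t$, then (7) would give $F(t)>0$ almost everywhere, and hence $\tilde Y(t)>0$. So $\tilde Y$ never vanishes. Therefore $F(t)>0$ almost everywhere and $D(t)>0$ for every $t$. ∎

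### 7.2 Proof of Claim 2

We have $0\le G_k\le R\|k\|_\infty$ and $P(f_0)\ge1/R$. By (16), there is $T_0=T_0(R)$ with $\int_0^{T_0}G_k\ge1/(2R)$. Put $n_0=m/(2R)$ and $N(s)=\int_0^sB$, which is non-decreasing. Integrating (15) gives
$$N(s)\ge n_0+m\int_0^sK(a)N(s-a)\,da\qquad(T_0\le s\le t),\tag{31}$$
$$S_{\rm in}E(t)\ge m\int_0^tQ(a)N(t-a)\,da.\tag{32}$$
Fix $A_0$ with $\int_0^{A_0}Q>0$, and put $c_0=mS_{\rm in}^{-1}\int_0^{A_0}Q$. By (32),
$$E(t)\ge c_0N(t-A_0)\qquad(t\ge A_0).\tag{33}$$

**(i)** If $Q$ is not integrable, then for $t\ge T_0$ inequalities (31) and (32) give $S_{\rm in}E(t)\ge mn_0\int_0^{t-T_0}Q$. The right side tends to infinity with $t$, which suffices.

Otherwise, $m\ge\mu_c$ means that $m\int_0^\infty K\ge1$, where the integral may be infinite. Given an integer $j\ge1$, put $\theta=2^{-1/j}$ and choose $A$ with $m\int_0^AK\ge\theta$. By (31),
$$N(s)\ge n_0+\theta N(s-A)\qquad(T_0+A\le s\le t).$$
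If $t\ge T_0+jA+A_0$, induction gives
$$N(T_0+jA)\ge n_0(1+\theta+\dots+\theta^j)\ge n_0j/2 .$$
Then $E(t)\ge c_0n_0j/2$ by (33). This exceeds $L$ when $j$ is large enough.

**(ii)** Choose $A$ with $m\int_0^AK(a)e^{-\rho a}da\ge1$, and put $c_1=\frac12n_0e^{-\rho(T_0+A)}$. We claim that $N(s)>c_1e^{\rho s}$ on $[T_0,t]$.

This holds for $s\le T_0+A$, since $N(s)\ge n_0$ there. At a first later time $s$ of equality, (31) would give $N(s)\ge n_0+c_1e^{\rho s}$, which is impossible.

The assertion now follows from (33) when $t\ge T_0+A_0$, and from $E\ge1$ otherwise. ∎

### 7.3 Proof of Claim 3

Since $\kappa(a)=O(e^{-D^*a})$, the transform $\hat\kappa$ is analytic for $\operatorname{Re}s>-D^*$. By the Riemann–Lebesgue lemma, it tends to zero as $|s|\to\infty$ in $\operatorname{Re}s\ge-D^*/2$. So $\hat\kappa=1$ has finitely many roots in that half-plane. Since $\kappa$ is a probability density, $\operatorname{Re}\hat\kappa(s)<1$ whenever $\operatorname{Re}s\ge0$ and $s\ne0$. Hence $\sigma^*>0$.

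Let $\bar\kappa(a)=\int_a^\infty\kappa$ and $j=D^*\bar\kappa-\kappa$; a modified kernel of this type is also used in [7]. Then $j(t)=O(e^{-D^*t})$ and $\int_0^\infty j=D^*\bar a-1$. Integrating the equation for $r$ gives $\bar\kappa*r=1-\bar\kappa$, and therefore $r+j*r=D^*-j$. So $r_0=r-1/\bar a$ satisfies
$$r_0(t)+(j*r_0)(t)=-j(t)+\frac1{\bar a}\int_t^\infty j=O(e^{-D^*t}).\tag{34}$$
Furthermore,
$$1+\hat j(s)=\frac{(s+D^*)(1-\hat\kappa(s))}{s},$$
with value $D^*\bar a>0$ at $s=0$. For $\sigma<\sigma^*$, this function has no zero in $\operatorname{Re}s\ge-\sigma$.

We now use the half-line Paley–Wiener theorem [4, Chapter 2, Theorem 4.1]. It states that if $h\in L^1$ and $1+\hat h\ne0$ on $\operatorname{Re}s\ge0$, then the resolvent of $h$ belongs to $L^1$. Consequently, the solution $x$ of $x+h*x=d$ is bounded whenever $d$ is bounded. Multiply (34) by $e^{\sigma t}$ and apply this with $h(t)=e^{\sigma t}j(t)$. It follows that $e^{\sigma t}r_0(t)$ is bounded. ∎

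## References

[1] C. Alvarez-Latuz, T. Bayen, and J. Coville. Target controllability for a minimum time problem in a trait-structured chemostat model. arXiv:2602.21999, 2026.

[2] J.-P. Aubin. *Viability Theory*. Birkhäuser, 1991.

[3] W. Feller. On the integral equation of renewal theory. *Annals of Mathematical Statistics*, 12:243–267, 1941.

[4] G. Gripenberg, S.-O. Londen, and O. Staffans. *Volterra Integral and Functional Equations*. Cambridge University Press, 1990.

[5] I. Karafyllis and Z.-P. Jiang. A new small-gain theorem with an application to the stabilization of the chemostat. *International Journal of Robust and Nonlinear Control*, 22:1602–1630, 2012.

[6] I. Karafyllis, C. Kravaris, and N. Kalogerakis. Relaxed Lyapunov criteria for robust global stabilisation of non-linear systems. *International Journal of Control*, 82:2077–2094, 2009.

[7] I. Karafyllis and M. Krstić. Stability of integral delay equations and stabilization of age-structured models. *ESAIM: Control, Optimisation and Calculus of Variations*, 23:1667–1714, 2017.

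[8] I. Karafyllis, E. Loko, M. Krstić, and A. Chaillet. Global stabilization of chemostats with nonzero mortality and substrate dynamics. arXiv:2502.09310, 2025.

[9] I. Karafyllis, D. Theodosis, and M. Krstić. The age-structured chemostat with substrate dynamics as a control system. arXiv:2511.09963, 2025.

[10] I. Karafyllis, D. Theodosis, and M. Krstić. Global stability analysis of the age-structured chemostat with substrate dynamics. arXiv:2603.25276, 2026.

[11] L. Mailleret and O. Bernard. A simple robust controller to stabilise an anaerobic digestion process. *IFAC Proceedings Volumes*, 34:207–212, 2001.

[12] H. L. Smith and P. Waltman. *The Theory of the Chemostat: Dynamics of Microbial Competition*. Cambridge University Press, 1995.

[13] D. Toth and M. Kot. Limit cycles in a chemostat model for a single species with age structure. *Mathematical Biosciences*, 202:194–217, 2006.
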